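\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, array}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}{Example}
\newtheorem{Rmk}{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ub}[1]{\underline{#1}}

\begin{document}

\begin{center}
\LARGE Reliable Frequency Regulation with Lossy Storage:\\
Exact Linear Programs without Divisibility\\ and the Complexity of Arbitrage
\end{center}
\begin{center}
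Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Problem definition:} A battery with conversion losses bids energy and frequency regulation in $K$ trading intervals. It must honor its bids at all times for all frequency deviations that respect a sliding-window budget. Lauinger, Vuille and Kuhn proved that this non-convex robust problem is a linear program if the budget and the window are multiples of a common interval length and if energy is only bought. We determine which of these hypotheses are needed.
\textbf{Methodology/results:} Divisibility is not needed. For arbitrary real budgets, windows and trading intervals, we give an exact linear program of size $O(K^3\log K)$, even though a fixed time grid may need exponentially many points. The sign restriction is needed. If energy may also be sold, then for any nonzero losses the problem is strongly NP-hard with positive prices, and its feasible set has in general no mixed-integer convex formulation. It does have an exact bilinear formulation, which we derive for all budgets, windows and trading intervals.
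\textbf{Managerial implications:} Delivery guarantees can be set independently of market time units without making optimal bidding intractable. Operators who combine regulation with arbitrage can verify bids efficiently, but they cannot expect an exact mixed-integer linear model.

\section{Introduction}

A battery that sells frequency regulation must adjust its power consumption to a signal that is unknown at the time of bidding and that fluctuates much faster than bids can change. \citet{LVK20} express the European delivery guarantee as a robust constraint in continuous time. The battery must remain within its limits for every signal whose absolute value integrates to at most $\gamma$ over every window of length $\Gamma$. Conversion losses make the state-of-charge nonlinear in both the bids and the signal. Their Theorems~1--3 show that the bidding problem is nevertheless equivalent to a linear program of size $O(K^2)$, where $K$ is the number of trading intervals.

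This result has two substantive hypotheses. The first is \emph{divisibility}: all trading intervals have the same length $\Delta t$, and $\gamma$ and $\Gamma$ are multiples of $\Delta t$. For rational data, they propose to enforce it by replacing $\Delta t$ with a greatest common divisor. The resulting program can be exponentially large in the input length, and the remedy fails for incommensurable data. The second hypothesis is a \emph{sign restriction}: the operator may buy energy ahead of time but may not sell it.

Later work has relaxed the sign restriction for a single budget over the whole planning horizon, that is, without sliding windows. \citet{LVK24} treat bids that are constant in time. \citet{LCS25} allow for unrestricted arbitrage and derive an exact mixed-integer bilinear program, together with mixed-integer linear relaxations and restrictions. They also assume that $\gamma$ is a multiple of $\Delta t$. To our knowledge, these are the strongest exact reformulations available.

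The ideal statement would be that the bidding problem is a linear program of polynomial size under neither hypothesis. We prove this statement for purchases and disprove it for arbitrage.
\begin{itemize}
\item We \emph{remove divisibility}. For arbitrary real $0<\gamma\le\Gamma$ and arbitrary trading intervals, the problem is equivalent to an explicit linear program of size $O(K^3\log K)$ (Theorem~\ref{th:lp}). The size drops to $O(K^2)$ if $\Gamma$ alone is a multiple of $\Delta t$, or if the horizon contains a bounded number of windows.
\item We give an \emph{exact bilinear reformulation with arbitrage} for sliding windows, again without divisibility (Theorem~\ref{th:bil}). This extends the reformulation of \citet{LCS25} beyond a single budget.
\item We show that \emph{non-convex terms are unavoidable} with arbitrage. Already for a stationary battery and two trading intervals, the feasible set has no mixed-integer convex formulation of any size (Theorem~\ref{th:micp}).
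\item We prove that the problem with arbitrage is \emph{strongly NP-hard} and has no fully polynomial approximation scheme unless $\mathrm P=\mathrm{NP}$. This holds for any fixed nonzero losses, with positive prices and with divisibility (Theorem~\ref{th:np}).
\end{itemize}

Our proofs build on several known ideas. The observation that losses can be linearized at binary signals is due to \citet{LVK20}. We replace their total unimodularity and limiting arguments with an extension formula in the style of \citet{McS34}. In the language of network calculus, this formula is a min-plus convolution with an arrival curve \citep{LBT01}, and \citet{BJT10} already use linear programs in which time instants and cumulative flows are both variables. Our sparse networks adapt the divide-and-conquer construction of Manhattan networks by \citet{GKKS07}. \citet{LCS25} noticed that the worst case can occur inside a trading interval, and they average signals over partial intervals, as we do in the proof of Theorem~\ref{th:bil}. Theorem~\ref{th:micp} applies the midpoint criterion of \citet{LVZ22}.

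Theorem~\ref{th:np} should be compared with results on deterministic storage. Warehouse problems with complementarity constraints and time-varying bounds are NP-hard but solvable in pseudo-polynomial time \citep{BG23}. Pure arbitrage with a lossy battery at positive prices becomes convex after a change of variables \citep{AB24}. The hardness that we establish is thus caused by the combination of arbitrage with robust regulation.

Section~\ref{sec:problem} states the model. Sections~\ref{sec:time} and~\ref{sec:lp} derive the linear program, Section~\ref{sec:arb} studies arbitrage, and Section~\ref{sec:concl} concludes. All proofs are in the appendix.

\paragraph*{Notation.} We set $[u]^+=\max\{u,0\}$. For an interval $\mathcal U$, we write $\mathcal L(\T,\mathcal U)$ for the Riemann integrable functions from $\T$ to $\mathcal U$. The nonnegative elements of a set of functions $\D$ form the set $\D^+$. The \emph{size} of a program is its total number of variables, constraints and nonzero coefficients. Two programs are \emph{equivalent} if they have the same feasible bids and assign the same cost to each of them once all auxiliary variables are minimized out.

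\section{Problem Description}\label{sec:problem}

We use the model of \citet{LVK20} with an arbitrary time grid $0=t_0<\dots<t_K=T$. Let $\T=[0,T]$ and $\K=\{1,\dots,K\}$. The $k$-th trading interval is $[t_{k-1},t_k)$, and the last one includes~$T$. We identify each vector in $\R^K$ with the corresponding step function on $\T$.

The operator buys power $x^b\in\R^K$ and offers regulation power $x^r\in\R^K_+$ at the expected cost $c(x^b,x^r)=\int_\T p^b(t)x^b(t)-p^r(t)x^r(t)\dd t$, where $p^b,p^r\in\R^K$ are prices. Under the frequency deviation $\delta(t)\in[-1,1]$, the battery draws the power $x^b(t)+\delta(t)x^r(t)$ from the grid. The charger limits this power to $[-\bar y^-(t),\bar y^+(t)]$, where $\bar y^+,\bar y^-\in\R^K_+$. Given the efficiencies $\eta^+,\eta^-\in(0,1]$, drawing the power $u$ changes the state-of-charge at the rate
\[
h(u)=\min\{\eta^+u,\;u/\eta^-\}.
\]
The function $h$ is increasing, concave and positively homogeneous. We set $\Delta\eta=1/\eta^--\eta^+\ge0$. If $d\in\R^K$ denotes the power used for driving, then the state-of-charge is
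\[
y(x^b,x^r,\delta,y_0,t)=y_0+\int_0^t h\big(x^b(s)+\delta(s)x^r(s)\big)-d(s)\dd s .
\]
The delivery guarantee covers all initial states in $\mathcal Y_0=[\ub y_0,\bar y_0]$ and all signals in
\[
\D=\Big\{\delta\in\mathcal L(\T,[-1,1]):\ \int_{[t-\Gamma]^+}^t|\delta(s)|\dd s\le\gamma\ \ \forall t\in\T\Big\},\qquad 0<\gamma\le\Gamma .
\]
The terminal cost $\varphi(y)=\max_{n=1,\dots,N}\{q_ny+r_n\}$ is evaluated in the worst case over a second interval $\hat{\mathcal Y}_0=[\hat{\ub y}_0,\hat{\bar y}_0]$ and a second set $\hat\D$ of the same form, with parameters $0<\hat\gamma\le\hat\Gamma$. The bidding problem is
\begin{equation}\tag{R}\label{pb:R}
\begin{array}{cll}
\displaystyle\min_{x^b,x^r\in\R^K_+} & \multicolumn{2}{l}{\displaystyle c(x^b,x^r)+\max_{\delta\in\hat\D,\,y_0\in\hat{\mathcal Y}_0}\varphi\big(y(x^b,x^r,\delta,y_0,T)\big)}\\[3mm]
\text{s.t.} & -\bar y^-(t)\le x^b(t)+\delta(t)x^r(t)\le\bar y^+(t) & \forall\delta\in\D,\ \forall t\in\T\\[1mm]
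& \ub y\le y(x^b,x^r,\delta,y_0,t)\le\bar y & \forall\delta\in\D,\ \forall t\in\T,\ \forall y_0\in\mathcal Y_0.
\end{array}
\end{equation}
We write $(\mathrm R^\pm)$ for the problem \emph{with arbitrage}, in which $x^b$ ranges over all of $\R^K$. We assume no relation between the grid and the parameters $\gamma,\Gamma,\hat\gamma,\hat\Gamma$.

\section{Time Discretization}\label{sec:time}

Under divisibility, it suffices to impose the state-of-charge bounds in~\eqref{pb:R} at the times $t_k$. In general, no list of polynomially many times can take their place.

\begin{Ex}[Fixed grids need exponentially many points]\label{ex:exp}
Let $\eta^+=\eta^-=1$, $d=0$, $t_k=2^k-1$, $\gamma=2^{K-1}$ and $\Gamma=T$. Select a set $S$ of trading intervals among the first $K-1$, and let $L<\gamma$ be their total length. Bid $x^r_k=3$ on $S$, $x^r_K=2$ and $x^b_K=1$, and set all other bids to zero. The lowest possible state-of-charge is at least $y_0-3L$ up to time $t_{K-1}$. At time $t_{K-1}+s$ it equals
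\[
y_0-3L+s-2\min\{s,\gamma-L\}.
\]
The unique worst time is therefore $T-L$. If $y_0>\ub y$, we can scale the bids so that the lower bound is violated only in an arbitrarily small neighborhood of this time. As $L$ takes $2^{K-1}$ different values, an exact list of times that is chosen before the bids has at least $2^{K-1}$ entries. \hfill$\Box$
\end{Ex}

We will therefore treat time as an uncertain parameter. We first study linear dynamics, to which~\eqref{pb:R} will be reduced. For $\alpha\in\R^K$ and $\beta\in\R^K_+$, define
\[
\psi(\alpha,\beta,t)=\sup_{\delta\in\D^+}\int_0^t\alpha(s)+\beta(s)\delta(s)\dd s,
\]
and define $\hat\psi$ in the same way from $\hat\D$. The most that a signal can deviate in a period of length $u$ is
\begin{equation}\label{eq:g}
g(u)=\min_{n\in\Z_+}\big\{n\gamma+[u-n\Gamma]^+\big\}.
\end{equation}
Thus $g(u)=0$ for $u\le0$, and $g(n\Gamma+r)=n\gamma+\min\{\gamma,r\}$ for $n\in\Z_+$ and $r\in[0,\Gamma]$.

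We will see that the cumulative deviations at $t_0,\dots,t_K$ are characterized by the pairwise bounds $g(t_j-t_i)$. These bounds can be encoded compactly. A \emph{network} consists of a finite node set $\V\subseteq\R$ that contains $t_0,\dots,t_K$ and an arc set $\A\subseteq\V\times\V$, where the arc $(v,v')$ has length $g(v'-v)$. We call it \emph{exact} if for all $i$ and $j$ it contains a directed path from $t_i$ to $t_j$ of length at most $g(t_j-t_i)$. A \emph{potential} is a vector $f\in\R^\V$ with $f(v')-f(v)\le g(v'-v)$ for all arcs $(v,v')$.

The function $g$ has convex kinks at the multiples of $\Gamma$. To isolate them, we use the periodic grid
\[
\G=\big(\{t_0,\dots,t_K\}+\Gamma\Z\big)\cap\T,\qquad G=|\G| .
\]
Note that $K+1\le G\le(K+1)(T/\Gamma+1)$, and that $G=K+1$ if all trading intervals have the same length and this length divides $\Gamma$. A \emph{cell} is a closed interval between two consecutive points of $\G$. A cell in $[t_{k-1},t_k]$ is a \emph{boundary cell} if it is contained in $[t_{k-1},t_{k-1}+\Gamma]$ or in $[t_k-\Gamma,t_k]$.

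\begin{Prop}[Sparsity]\label{prop:sparse}
There are $O(\min\{G,K^2\})$ boundary cells, and there is an exact network with $O(\min\{G,K\log K\})$ nodes and arcs. For rational data, both can be constructed in polynomial time.
\end{Prop}

Let $C=[c^-,c^+]\subseteq[t_{k-1},t_k]$ be a cell, or let $C=\{T\}$ and $k=K$. Set $\ell_i=\lfloor(c^--t_i)/\Gamma\rfloor$ for $i=0,\dots,k-1$, and set $\beta_0=0$. We associate with $C$ the linear program
\begin{equation}\tag{P$_C$}\label{pb:P}
\begin{array}{cll}
\displaystyle\max_{t,\,f,\,w} & \multicolumn{2}{l}{\displaystyle\int_0^t\alpha(s)\dd s+\sum_{i=0}^{k-1}(\beta_i-\beta_{i+1})f(t_i)+\beta_kw}\\[4mm]
\text{s.t.} & t\in C,\quad f\text{ is a potential},\quad w\in\R\\[1mm]
& w-f(t_i)\le(\ell_i+1)\gamma & \forall i=0,\dots,k-1\\[1mm]
& w-f(t_i)\le t-t_i-\ell_i(\Gamma-\gamma) & \forall i=0,\dots,k-1.
\end{array}
\end{equation}
The integral is affine in $t\in C$, and $w$ stands for the cumulative deviation at time $t$.

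\begin{Th}[Lossless time discretization]\label{th:time}
Fix an exact network, $\alpha\in\R^K$ and $\beta\in\R^K_+$.
\begin{enumerate}
\item[(i)] For every $t\in\T$, the supremum $\psi(\alpha,\beta,t)$ is attained by a step function with values in $\{0,1\}$.
\item[(ii)] The optimal value of~\eqref{pb:P} equals $\max_{t\in C}\psi(\alpha,\beta,t)$.
\item[(iii)] The maximum of $\psi(\alpha,\beta,\cdot)$ over $\T$ is attained in a boundary cell.
\end{enumerate}
\end{Th}

The worst-case signals are binary, but they switch at times that depend on the bids. The proof recovers them from a potential by an explicit formula. Assertion~(iii) is the reason why the size of our reformulation can be bounded independently of $T/\Gamma$.

\section{Linear Programming Reformulation}\label{sec:lp}

The dual of~\eqref{pb:P} is a flow problem. It involves variables $\mu\in\R^\A_+$ and $\nu_i,\omega_i\ge0$ for $i=0,\dots,k-1$, and its value is at most $z$ if and only if the following system is solvable:
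\begin{equation}\tag{D$_C$}\label{pb:D}
\begin{aligned}
&\sum_{i=0}^{k-1}(\nu_i+\omega_i)=\beta_k,\\
&\sum_{(v',v)\in\A}\mu_{v'v}-\sum_{(v,v')\in\A}\mu_{vv'}=
\begin{cases}\beta_i-\beta_{i+1}+\nu_i+\omega_i&\text{if }v=t_i,\ i<k\\0&\text{otherwise}\end{cases}
\qquad\forall v\in\V,\\
&\int_0^t\alpha(s)\dd s+\sum_{(v,v')\in\A}g(v'-v)\mu_{vv'}\\
&\qquad+\sum_{i=0}^{k-1}\Big((\ell_i+1)\gamma\,\nu_i+\big(t-t_i-\ell_i(\Gamma-\gamma)\big)\omega_i\Big)\le z\qquad\forall t\in\{c^-,c^+\}.
\end{aligned}
\end{equation}
This system is jointly linear in $(\alpha,\beta,z)$ and the dual variables. Let $\E$ be the set of all $(\alpha,\beta,z)\in\R^K\times\R^K_+\times\R$ for which~\eqref{pb:D} is solvable for every boundary cell $C$, with separate dual variables for each cell. Let $\hat\E$ be defined by the single system for $C=\{T\}$, built from $\hat\gamma$ and $\hat\Gamma$. We use the networks of Proposition~\ref{prop:sparse}. Consider now
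\begin{equation}\tag{LP}\label{pb:LP}
\begin{array}{cll}
\min & c(x^b,x^r)+z\\[1mm]
\text{s.t.} & \multicolumn{2}{l}{x^b,x^r,m\in\R^K_+,\quad a\in\R^K,\quad u^+,u^-,z\in\R}\\[1mm]
& x^r_k+x^b_k\le\bar y^+_k,\quad x^r_k-x^b_k\le\bar y^-_k & \forall k\in\K\\[1mm]
& a_k\le h(x^b_k),\quad a_k-m_k\le h(x^b_k-x^r_k) & \forall k\in\K\\[1mm]
& (\eta^+x^b-d,\ \eta^+x^r,\ \bar y-\bar y_0)\in\E, & (d-a,\ m,\ \ub y_0-\ub y)\in\E\\[1mm]
& (\eta^+x^b-d,\ \eta^+x^r,\ u^+-\hat{\bar y}_0)\in\hat\E, & (d-a,\ m,\ \hat{\ub y}_0-u^-)\in\hat\E\\[1mm]
& z\ge q_nu^++r_n & \forall n:\ q_n\ge0\\[1mm]
& z\ge q_nu^-+r_n & \forall n:\ q_n<0.
\end{array}
\end{equation}
Each inequality involving $h$ abbreviates two linear inequalities. The following theorem is our main result.

\begin{Th}[Linear programming reformulation]\label{th:lp}
For all trading intervals and all real $0<\gamma\le\Gamma$ and $0<\hat\gamma\le\hat\Gamma$, problem~\eqref{pb:R} is equivalent to the linear program~\eqref{pb:LP}, which has size
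\[
O\big(\min\{G^2,\ K^3\log K\}+N\big).
\]
For rational data, \eqref{pb:R} can thus be solved in polynomial time. If $\eta^+=\eta^-=1$, the same holds for $(\mathrm R^\pm)$ once the constraint $x^b\ge0$ is dropped from~\eqref{pb:LP}.
\end{Th}

Under divisibility we have $G=K+1$, and we recover the quadratic size obtained by \citet{LVK20}. The same size is achieved for arbitrary $\gamma$, $\hat\gamma$ and $\hat\Gamma$ as long as $\Gamma$ is a multiple of $\Delta t$. It is also achieved for arbitrary grids as long as $T/\Gamma$ is bounded.

\begin{Rmk}[Several budgets]
\citet{LVK20} suggest that their approach should extend to other budget sets in continuous time. Suppose that $\D$ imposes $J$ budgets $(\gamma_j,\Gamma_j)$ at once. Replace~\eqref{eq:g} with
\[
g(u)=\min_{n\in\Z^J_+}\Big\{\sum_jn_j\gamma_j+\Big[u-\sum_jn_j\Gamma_j\Big]^+\Big\}.
\]
This function has slopes $0$ and $1$ and satisfies $g(u)\le g(u-\Gamma_j)+\gamma_j$ for all $j$, so the proof of Lemma~\ref{lem:ext} below is unchanged. Cut $\T$ into cells at the points $t_i+\sum_jn_j\Gamma_j$. On each cell, $g(t-t_i)$ is again the minimum of a constant and an affine function of $t$. Using all cells and the complete network on $t_0,\dots,t_K$, the same arguments give an exact linear program of size $O(K^3\prod_j\lceil T/\Gamma_j\rceil+N)$. \hfill$\Box$
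\end{Rmk}

\section{Arbitrage}\label{sec:arb}

We now allow $x^b$ to be negative. The lower bound on the state-of-charge remains polyhedral, and its reformulation in~\eqref{pb:LP} remains valid. The upper bound changes. If $x^b_k<0<x^b_k+x^r_k$, then the charging rate has a kink at the positive deviation $-x^b_k/x^r_k$, and worst-case signals need no longer be binary. Let $\hat G$ be defined like $G$, with $\hat\Gamma$ in place of $\Gamma$.

\begin{Th}[Bilinear reformulation]\label{th:bil}
For all trading intervals and all real $0<\gamma\le\Gamma$ and $0<\hat\gamma\le\hat\Gamma$, problem $(\mathrm R^\pm)$ is equivalent to a program of size $O(G^2+\hat G+N)$ in continuous variables. This program is linear except for products of a bid with an auxiliary variable in $[\eta^+,1/\eta^-]$. In particular, the feasibility and the cost of given bids can be determined by a linear program of that size.
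\end{Th}

\begin{Rmk}[Asymmetric bids]
If up- and down-regulation are bid separately, as in \citet{LCS25}, the power drawn remains nondecreasing in $\delta(t)$. All upper bounds then involve only the down-regulation bid, and all lower bounds only the up-regulation bid. Theorems~\ref{th:lp} and~\ref{th:bil} carry over with these substitutions for $x^r$. \hfill$\Box$
\end{Rmk}

One might hope to trade the bilinear terms for integer variables. A set is \emph{mixed-integer convex representable} if it is a coordinate projection of $\mathcal M\cap(\R^{n}\times\Z^{n'})$ for some closed convex set $\mathcal M\subseteq\R^{n+n'}$ \citep{LVZ22}. This covers mixed-integer linear, second-order cone and semidefinite formulations of any size and with arbitrary real coefficients.

\begin{Th}[Non-representability]\label{th:micp}
For all efficiencies with $\eta^+\eta^-<1$, there is an instance of $(\mathrm R^\pm)$ whose set of feasible bids is not mixed-integer convex representable. It has two trading intervals of unit length, $\gamma=1$, $\Gamma=T$, $d=0$ and constant charger limits.
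\end{Th}

This instance is a stationary battery with a single divisible budget, which is the setting of \citet{LCS25}. Their mixed-integer linear relaxation and restriction can therefore not be refined to an exact description of the feasible set. Theorem~\ref{th:micp} leaves open whether optimal bids could be found efficiently by other means. The next result rules this out.

\begin{Th}[Hardness]\label{th:np}
Fix rational efficiencies with $\eta^+\eta^-<1$. Consider instances of $(\mathrm R^\pm)$ with trading intervals of unit length, $p^b=1$, $p^r\ge1$, $\varphi=0$ and a known initial state-of-charge.
\begin{enumerate}
\item[(i)] If $\Gamma=T$ and $\gamma$ is an integer, it is strongly NP-hard to decide whether a given profit can be achieved. Unless $\mathrm P=\mathrm{NP}$, profit maximization has no fully polynomial approximation scheme.
\item[(ii)] For any fixed $1\le\gamma\le\Gamma$, the same decision problem is NP-hard.
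\end{enumerate}
\end{Th}

Assertion~(ii) includes the values $\gamma=\Delta t$ and $\Gamma=5\Delta t$ that \citet{LVK20} derive from European legislation. The proof of~(i) uses two effects. Losses push the operator toward either selling energy or offering regulation in each interval, which creates discrete choices. In addition, the worst-case signal spends its budget on the largest regulation bids. The bids are thus constrained both in chronological order and in order of size, and the two orders together encode a partition problem.

\section{Conclusions}\label{sec:concl}

The tractability of reliable frequency regulation does not depend on any alignment between the delivery guarantee and the trading intervals. If energy is only bought, or if there are no losses, the bidding problem is a linear program whose size is polynomial in the number of trading intervals alone. If a lossy battery may also sell energy, the problem has an exact bilinear formulation, but it is strongly NP-hard and in general not mixed-integer convex representable.

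Some questions remain. We have no lower bound matching the size $O(K^3\log K)$. The size in Theorem~\ref{th:bil} grows with $T/\Gamma$, and we do not know whether this is necessary. Finally, the proof of Theorem~\ref{th:np} uses time-varying charger limits, which are part of the vehicle model. It does not settle the complexity of a stationary battery with linear costs, although Theorem~\ref{th:micp} applies to such a battery.

\appendix

\section{Proofs}

We repeatedly use that $g$ is continuous and piecewise affine with slopes $0$ and $1$, and that
\begin{equation}\label{eq:gprop}
g(u+\Gamma)=g(u)+\gamma\quad\forall u\ge0,\qquad g(u)\le g(u-\Gamma)+\gamma\quad\forall u\in\R .
\end{equation}
We extend every $\delta\in\D^+$ by zero outside of $\T$ and write $F_\delta(t)=\int_0^t\delta(s)\dd s$ for $t\in\R$. The proof of Theorem~\ref{th:time} rests on the following lemma.

\begin{lem}\label{lem:ext}
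The following statements hold.
\begin{enumerate}
\item[(i)] If $\delta\in\D^+$, then $F_\delta(t)-F_\delta(s)\le g(t-s)$ for all $s,t\in\R$.
\item[(ii)] Let $f_0=0$, and suppose that $f_j-f_i\le g(t_j-t_i)$ for all $i,j\in\{0,\dots,k-1\}$. Then there is a step function $\delta\in\D^+$ with values in $\{0,1\}$ such that
\[
F_\delta(t)=\min_{0\le i<k}\{f_i+g(t-t_i)\}\quad\forall t\in\T .
\]
In particular, $F_\delta(t_i)=f_i$ for all $i<k$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion~(i) is trivial for $t\le s$. Otherwise, for any $n\in\Z_+$, we can cover $[s,t]$ with $n$ windows of length $\Gamma$ and one interval of length $[t-s-n\Gamma]^+$. The integral of $\delta$ is at most $\gamma$ over each window, and $\delta\le1$. Minimizing over $n$ proves~(i).

As for~(ii), let $F(t)$ denote the minimum, for $t\in\R$. The hypothesis and $g(0)=0$ give $F(t_i)=f_i$ for all $i<k$, and so $F(0)=0$. On $\T$, the function $F$ is continuous and has finitely many affine pieces, each with slope $0$ or $1$. Its right derivative $\delta$ is therefore a binary step function with $F_\delta=F$ on $\T$. Each function in the minimum increases by at most $\gamma$ from $t-\Gamma$ to $t$, by~\eqref{eq:gprop}. Hence $F(t)\le F(t-\Gamma)+\gamma\le F([t-\Gamma]^+)+\gamma$, which means that $\delta\in\D^+$.
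\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
There are $G-1$ cells. The endpoints of the intervals $[t_{k-1},t_k]\cap[t_{k-1},t_{k-1}+\Gamma]$ and $[t_{k-1},t_k]\cap[t_k-\Gamma,t_k]$ belong to $\G$. As $\G$ meets at most $K+1$ residue classes modulo $\Gamma$, each of these intervals is a union of at most $K+1$ cells. There are thus at most $2K(K+1)$ boundary cells.

For the first network, take $\V=\G$. Join consecutive nodes by \emph{short} arcs in both directions, and add the \emph{long} arcs $(v,\min\{v+\Gamma,T\})$. Backward arcs have length zero, which settles all pairs with $t_j\le t_i$. If $t_j-t_i=n\Gamma+r$ with $n\in\Z_+$ and $r\in[0,\Gamma)$, follow $n$ long arcs from $t_i$. We can then reach $t_j$ along short forward arcs of total length at most $r$. Alternatively, we can take one more long arc, of length at most $\gamma$, and then move backward. The better path has length at most $n\gamma+\min\{\gamma,r\}=g(t_j-t_i)$. This network is exact and has $O(G)$ nodes and arcs.

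For the second network, start with the arcs $(t_j,t_{j-1})$, $j\in\K$, and apply the following step to $S=\{t_0,\dots,t_K\}$. If $|S|\ge2$, let $\tau$ be the $\lceil|S|/2\rceil$-th smallest element of $S$, and split $S$ into $S^-=\{s\in S:s\le\tau\}$ and $S^+=S\setminus S^-$. Add the at most $3|S|$ nodes
\[
Z=(S+\Gamma\Z)\cap(\tau-\Gamma,\tau+2\Gamma].
\]
Join consecutive points of $Z$ by short arcs in both directions, and add the long arc $(v,v+\Gamma)$ whenever both ends lie in $Z$. For $s\in S^-$, let $s'\ge s$ be the point of $s+\Gamma\Z$ in $(\tau-\Gamma,\tau]$, and add the arc $(s,s')$. For $t\in S^+$, let $t'\le t$ be the point of $t+\Gamma\Z$ in $(\tau,\tau+\Gamma]$, and add the arc $(t',t)$. Then recurse on $S^-$ and $S^+$. Each of the $O(\log K)$ levels of the recursion adds $O(K)$ nodes and arcs.

Any two grid points $s<t$ are separated at some step. At that step $0<t'-s'<2\Gamma$, and $s'$, $s'+\Gamma$ and $s'+2\Gamma$ all belong to $Z$. The argument used for the first network thus yields a path from $s'$ to $t'$ of length at most $g(t'-s')$. Since $s'-s$ and $t-t'$ are nonnegative multiples of $\Gamma$, \eqref{eq:gprop} gives
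\[
g(s'-s)+g(t'-s')+g(t-t')=g(t-s).
\]
The second network is therefore exact as well. We use the first network if $G\le K\log K$ and the second one otherwise. All nodes, arc lengths and boundary cells are obtained from the data by polynomially many arithmetic operations and roundings, without listing $\G$ when it is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:time}]
We write $\psi(t)$ for $\psi(\alpha,\beta,t)$. Fix $k\in\K$ and $t\in[t_{k-1},t_k]$. For every $\delta\in\D^+$,
\begin{equation}\label{eq:parts}
\int_0^t\beta(s)\delta(s)\dd s=\sum_{i=0}^{k-1}(\beta_i-\beta_{i+1})F_\delta(t_i)+\beta_kF_\delta(t).
\end{equation}
We claim that
\begin{equation}\label{eq:psi}
\psi(t)=\int_0^t\alpha(s)\dd s+\max_{f\text{ potential}}\Big\{\sum_{i=0}^{k-1}(\beta_i-\beta_{i+1})f(t_i)+\beta_k\min_{0\le i<k}\big\{f(t_i)+g(t-t_i)\big\}\Big\}.
\end{equation}
By Lemma~\ref{lem:ext}(i), the restriction of $F_\delta$ to $\V$ is a potential, and $F_\delta(t)\le F_\delta(t_i)+g(t-t_i)$ for all $i$. Together with~\eqref{eq:parts} and $\beta_k\ge0$, this proves ``$\le$''. Conversely, let $f$ be a potential. Adding a constant to $f$ does not change the expression in braces, so we may assume that $f(0)=0$. Summing the arc inequalities along paths and using exactness gives $f(t_j)-f(t_i)\le g(t_j-t_i)$ for all $i$ and $j$. Lemma~\ref{lem:ext}(ii) then provides a binary step function $\delta\in\D^+$ for which~\eqref{eq:parts} equals the expression in braces. This proves ``$\ge$''. The maximum in~\eqref{eq:psi} can be written as a linear program that is feasible and bounded, so it is attained. Assertion~(i) follows.

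As for~(ii), no point of $t_i+\Gamma\Z$ lies in the interior of $C$. Hence $t-t_i-\ell_i\Gamma\in[0,\Gamma]$ and
\[
g(t-t_i)=\min\big\{(\ell_i+1)\gamma,\ t-t_i-\ell_i(\Gamma-\gamma)\big\}\quad\forall t\in C,\ \forall i<k .
\]
Maximizing over $w$ and $f$ in~\eqref{pb:P} for fixed $t$ therefore yields~\eqref{eq:psi}. As~\eqref{pb:P} is feasible and bounded, its optimum is attained, and~(ii) follows.

As for~(iii), suppose that $t$ and $t+\Gamma$ both belong to $[t_{k-1},t_k]$. By~\eqref{eq:gprop}, replacing $t$ with $t+\Gamma$ adds $\gamma$ to the inner minimum in~\eqref{eq:psi} for every $f$. Thus
\[
\psi(t+\Gamma)-\psi(t)=\alpha_k\Gamma+\beta_k\gamma,
\]
which does not depend on $t$. If this constant is nonnegative, we can shift any $t$ forward by multiples of $\Gamma$ into $[t_k-\Gamma,t_k]$ without decreasing $\psi$. Otherwise, we can shift it backward into $[t_{k-1},t_{k-1}+\Gamma]$. In both cases we end in a boundary cell.
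\end{proof}

The next proposition reduces the lossy dynamics to linear ones.

\begin{Prop}\label{prop:lin}
Let $x^b\in\R^K$, $x^r\in\R^K_+$ and $t\in\T$. The following statements hold, as do their analogues for $\hat\D$ and $\hat\psi$.
\begin{enumerate}
\item[(i)] If $a\le h(x^b)$, $a-m\le h(x^b-x^r)$ and $m\ge0$ componentwise, then
\[
\inf_{\delta\in\D}y(x^b,x^r,\delta,y_0,t)\ge y_0-\psi(d-a,m,t).
\]
Equality holds for the admissible choice $a=h(x^b)$ and $m=a-h(x^b-x^r)$.
\item[(ii)] If $x^b\ge0$ or $\eta^+=\eta^-=1$, then $\sup_{\delta\in\D}y(x^b,x^r,\delta,y_0,t)=y_0+\psi(\eta^+x^b-d,\eta^+x^r,t)$.
\end{enumerate}
\end{Prop}

\begin{proof}
The state-of-charge is nondecreasing in $\delta$, and $\delta\in\D$ implies $\pm|\delta|\in\D$. We may thus restrict the infimum to nonpositive signals and the supremum to nonnegative signals. By concavity,
\[
h(x^b_k-ux^r_k)\ge(1-u)h(x^b_k)+u\,h(x^b_k-x^r_k)\ge a_k-m_ku\quad\forall u\in[0,1],
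\]
which proves the inequality in~(i). For the stated choice of $a$ and $m$, both estimates are tight at $u\in\{0,1\}$. Equality then follows from Theorem~\ref{th:time}(i). Under the hypothesis of~(ii), we have $h(x^b_k+ux^r_k)=\eta^+(x^b_k+ux^r_k)$ for all $u\in[0,1]$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lp}]
We first dualize~\eqref{pb:P}. Assign the multipliers $\mu$ to the arc inequalities and $\nu_i$, $\omega_i$ to the two bounds on $w-f(t_i)$, and keep the constraint $t\in C$. The Lagrangian is bounded above in $w$ and $f$ if and only if the first two lines of~\eqref{pb:D} hold. It then equals the left hand side of the last inequality in~\eqref{pb:D}. This expression is affine in $t$, so its maximum over $C$ is attained at an endpoint. By strong linear programming duality, the value of~\eqref{pb:P} is at most $z$ if and only if~\eqref{pb:D} is solvable. For $\beta\ge0$, Theorem~\ref{th:time} now implies that
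\[
(\alpha,\beta,z)\in\E\iff\max_{t\in\T}\psi(\alpha,\beta,t)\le z,\qquad
(\alpha,\beta,z)\in\hat\E\iff\hat\psi(\alpha,\beta,T)\le z .
\]

Next, we compare~\eqref{pb:R} with~\eqref{pb:LP}. For each $t$, there are signals in $\D$ with $\delta(t)=1$ and with $\delta(t)=-1$. The charger constraints of the two problems are thus equivalent. Suppose that a point is feasible in~\eqref{pb:LP}. By Proposition~\ref{prop:lin}, the constraints involving $\E$ imply the robust bounds on the state-of-charge. The constraints involving $\hat\E$ imply that every terminal state-of-charge generated by $\hat\D$ and $\hat{\mathcal Y}_0$ lies in $[u^-,u^+]$. The last two constraints then ensure that $z$ is at least the worst-case terminal cost.

Conversely, suppose that $(x^b,x^r)$ is feasible in~\eqref{pb:R}. Set $a=h(x^b)$ and $m=a-h(x^b-x^r)$. Let $u^+$ and $u^-$ be the largest and the smallest terminal state-of-charge, and let $z$ be the worst-case terminal cost. By the equality statements in Proposition~\ref{prop:lin}, this point is feasible in~\eqref{pb:LP}, and it has the same cost. The sign of $x^b$ was only needed for Proposition~\ref{prop:lin}(ii), so the argument also covers $(\mathrm R^\pm)$ without losses.

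By Proposition~\ref{prop:sparse}, the description of $\E$ consists of $O(\min\{G,K^2\})$ systems, each of size $O(\min\{G,K\log K\})$. The description of $\hat\E$ has size $O(K\log K)$, and the remaining constraints have size $O(K+N)$. As $K<G$, the size bound follows. For rational data, \eqref{pb:LP} can be constructed and solved in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bil}]
By the preceding proof, we only need to replace the two constraints of~\eqref{pb:LP} that bound the state-of-charge from above. As before, it suffices to consider nonnegative signals.

Fix any cell $C=[c^-,c^+]$, and let $j^\star=\lfloor c^-/\Gamma\rfloor$. As $\G$ is the intersection of $\T$ with a $\Gamma$-periodic set that contains $0$, the translates $C-j\Gamma$ for $j=0,\dots,j^\star$ are cells, and $c^+\le(j^\star+1)\Gamma$. For $t\in C$, list the points of $\G\cap[0,c^-]$ and the points $t-j\Gamma$, $j=0,\dots,j^\star$, as
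\[
0=s_0(t)\le s_1(t)\le\dots\le s_n(t)=t,\qquad n\le2G .
\]
Here we place $t-j\Gamma$ directly after $c^--j\Gamma$, so that the order does not depend on $t$. Each $s_i$ is then affine in $t$, and $[s_{i-1}(t),s_i(t)]$ lies in the closure of a fixed trading interval $k(i)$. Moreover, $[s_i(t)-\Gamma]^+=s_{b(i)}(t)$ for an index $b(i)$ that does not depend on $t$. Define the polytope
\[
\mathcal Q=\left\{(t,f)\in C\times\R^{n+1}:\
\begin{array}{l}f_0=0,\quad 0\le f_i-f_{i-1}\le s_i(t)-s_{i-1}(t),\\ f_i-f_{b(i)}\le\gamma\qquad\forall i=1,\dots,n\end{array}\right\}
\]
and the energies
\[
e_i(t,f)=x^b_{k(i)}\big(s_i(t)-s_{i-1}(t)\big)+x^r_{k(i)}(f_i-f_{i-1}).
\]
We claim that
\begin{equation}\label{eq:upper}
\max_{t\in C}\max_{\delta\in\D^+}y(x^b,x^r,\delta,y_0,t)=y_0+\max_{(t,f)\in\mathcal Q}\Big\{\sum_{i=1}^nh\big(e_i(t,f)\big)-\int_0^td(s)\dd s\Big\}.
\end{equation}
Given $t$ and $\delta$, set $f_i=F_\delta(s_i(t))$. Then $(t,f)\in\mathcal Q$. By Jensen's inequality and the homogeneity of $h$, the integral of $h(x^b+\delta x^r)$ over $[s_{i-1}(t),s_i(t)]$ is at most $h(e_i(t,f))$. This proves ``$\le$''.

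Conversely, given $(t,f)\in\mathcal Q$, let $F$ interpolate the points $(s_i(t),f_i)$ linearly. Set $\delta=F'$ on $[0,t]$ and $\delta=0$ afterwards. For this signal, Jensen's inequality is tight. It remains to check that $\delta\in\D^+$. On $[0,t]$, the function $u\mapsto F(u)-F([u-\Gamma]^+)$ has kinks only at the points $s_i(t)$ and $s_i(t)+\Gamma$. Every point $s_i(t)+\Gamma\le t$ is again on our list. The function is thus affine between consecutive listed points, and at these points it is at most $\gamma$. A window ending after $t$ carries no more deviation than the window ending at $t$. This proves~\eqref{eq:upper}.

We have $h(u)=\min_{\kappa\in[\eta^+,1/\eta^-]}\kappa u$. By the minimax theorem for bi-affine functions on polytopes, the maximum on the right hand side of~\eqref{eq:upper} equals
\[
\min_{\kappa\in[\eta^+,1/\eta^-]^n}\ \max_{(t,f)\in\mathcal Q}\Big\{\sum_{i=1}^n\kappa_ie_i(t,f)-\int_0^td(s)\dd s\Big\}.
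\]
The inner problem is a linear program of size $O(G)$. Its feasible set does not depend on the bids or on $\kappa$, and its objective coefficients are affine in the products $\kappa_ix^b_{k(i)}$ and $\kappa_ix^r_{k(i)}$. By linear programming duality, the upper bound on the state-of-charge holds throughout $C$ if and only if a system of size $O(G)$ is solvable that is linear in these products and in the dual variables. Imposing such a system for each of the $G-1$ cells gives size $O(G^2)$. The same argument with $\hat\D$, with $t=T$ fixed and with the periodic grid of $\hat\Gamma$ as the list of points, bounds the terminal state-of-charge by $u^+$ through a system of size $O(\hat G)$. For fixed bids, all constraints are linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:micp}]
Write $\eta=\eta^+\eta^-<1$. Set $\bar y^+=\bar y^-=2/\eta$, $\ub y=0$, $\mathcal Y_0=\{y_0\}$ with $y_0=4/(\eta\eta^-)$, and $\bar y=y_0+\eta^+$. For $\zeta\in[\eta,1]$ and $\rho\in[1,1/\eta]$, consider the bids
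\[
x^b=(\zeta-1,\,0),\qquad x^r=(1,\,\rho),
\]
which depend affinely on $(\zeta,\rho)$. They satisfy the charger constraints and the lower bound on the state-of-charge. Up to time $1$, the state-of-charge is at most $y_0+\eta^+\zeta$. If a signal in $\D^+$ spends the amount $e\in[0,1]$ of its budget in the first interval, then Jensen's inequality bounds the state-of-charge during the second interval by
\[
y_0+h(\zeta-1+e)+\eta^+\rho(1-e).
\]
This bound is attained at time $2$ by the signal that equals $e$ in the first and $1-e$ in the second interval. Its slope in $e$ is $1/\eta^--\eta^+\rho\ge0$ for $e<1-\zeta$ and $\eta^+(1-\rho)\le0$ for $e>1-\zeta$. Its maximum is thus $y_0+\eta^+\rho\zeta$, which is at least $y_0+\eta^+\zeta$. Hence the bids are feasible if and only if $\rho\zeta\le1$.

The infinitely many pairs $(1/\rho,\rho)$ with $\rho\in[1,1/\eta]$ therefore give feasible bids. The midpoint of any two of them is infeasible because $(\rho+\rho')(1/\rho+1/\rho')/4>1$ for $\rho\ne\rho'$. We conclude with the parity argument of \citet{LVZ22}. If the feasible set had a mixed-integer convex representation, two of these bids would lift to points of $\mathcal M$ whose integer coordinates agree modulo $2$. The midpoint of the two lifts would lie in $\mathcal M$ and have integral integer coordinates, and so it would project to a feasible bid. This is a contradiction.
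\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:np}]
We reduce from \textsc{3-Partition}, which is strongly NP-complete, and from \textsc{Subset Sum}, which is NP-complete \citep{GJ79}.

\emph{Building blocks.} Set $\sigma=\eta^++1/\eta^-$, and note that $\Delta\eta>0$ and $2\eta^+\le\sigma$. We use three kinds of trading intervals. An \emph{item} of size $s$ has $\bar y^+_k=\bar y^-_k=s$ and $d_k=0$. A \emph{probe} has $\bar y^+_k=2\rho$, $\bar y^-_k=0$ and $d_k=0$, for a constant $\rho$ chosen below. A \emph{trip} has $\bar y^+_k=\bar y^-_k=0$ and $d_k\ge0$. The prices are $p^b_k=1$ and $p^r_k=1+\pi_k$, with premiums $\pi_k\ge0$ that vanish on trips.

We abbreviate $x_k=x^r_k$. The charger constraints imply that $x^b_k\ge x_k-\bar y^-_k$. They also imply that $x_k\le s$ on an item of size $s$, that $x_k\le\rho$ on a probe, and that $x^b_k=x_k=0$ on a trip. We call bids \emph{tight} if $x^b_k=x_k-\bar y^-_k$ for all $k$. Tight bids within the stated ranges satisfy the charger constraints. For all feasible bids and all $u\in\{0,1\}$, we have
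\begin{align}
-c(x^b,x^r)&\le\textstyle\sum_k\bar y^-_k+\sum_k\pi_kx_k,\label{eq:profit}\\
h(x^b_k+ux_k)&\ge(x_k-s)/\eta^-+u\big(\eta^+x_k+\Delta\eta\min\{x_k,s-x_k\}\big)&&\text{on an item of size }s,\label{eq:item}\\
h(x^b_k+ux_k)&\ge\eta^+(1+u)x_k&&\text{on a probe.}\label{eq:probe}
\end{align}
All three hold with equality for tight bids. For $u=1$, the right hand side of~\eqref{eq:item} equals $h(2x_k-s)$, as one checks separately for $x_k\le s/2$ and $x_k\ge s/2$. Writing $s_k$ for the size of item $k$, we define the nonnegative quantities
\[
E=\sum_{\text{probes }k}(\rho-x_k),\qquad H=\sum_{\text{items }k}\min\{x_k,s_k-x_k\}.
\]

\emph{Construction for (i).} Let $\tau_1\ge\dots\ge\tau_{3Q}$ be integers in $(B/4,B/2)$ with sum $QB$. \textsc{3-Partition} asks whether they can be split into $Q$ groups that each sum to $B$. Set $n=3Q^2$, and let $\tau_j=0$ for $3Q<j\le n$. Choose $\gamma=n+Q$, $\Gamma=T$ and $\rho=QB/(\eta^+\eta^-)$. The horizon consists of $\gamma-1$ phases.
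\begin{itemize}
\item Phase $i\le Q$ consists of a trip with consumption $2\eta^+\rho+\eta^+B-(Q-1)B/\eta^-$, followed by $3Q$ items of sizes $\tau_1,\dots,\tau_{3Q}$ and by a probe. The consumption is at least $\eta^+B$.
\item Phase $i>Q$ consists of a trip with consumption $2\eta^+\rho-\eta^+\tau_{\gamma-i+1}\ge0$, followed by a probe.
\end{itemize}
There are $n$ items in total, and $\gamma\le T$. Set $\ub y=0$ and $y_0=\bar y=\sum_k(d_k+\bar y^-_k/\eta^-)$. The charger constraints then imply the lower bound on the state-of-charge. An item of size $s$ in phase $i$ has the premium $s+M(Q-i+1)$, and every probe has the premium $M'$, where
\[
M=1+\frac{2B}{\eta^+\eta^-}+\frac{\sigma B}{\Delta\eta},\qquad M'=MQ+4B+1 .
\]
Finally, define
\[
W=\|\tau\|_2^2+MB\,\frac{Q(Q+1)}2+M'(\gamma-1)\rho .
\]
All data have bounded denominators and are bounded by a polynomial in $Q$ and $B$. We will show that the profit $\sum_k\bar y^-_k+W$ is achievable if a partition exists, and that otherwise every feasible profit is smaller by at least $1/(4n)$.

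\emph{Consequences of feasibility.} Consider any feasible bids. For $i\le Q$, let $X_i$ and $H_i$ be the sums of $x_k$ and of $\min\{x_k,s_k-x_k\}$ over the items in phases $1,\dots,i$. The indicator function of the items and probes in these phases belongs to $\D$. Under this signal, \eqref{eq:item} and~\eqref{eq:probe} show that the state-of-charge $y$ at the end of phase $i$ satisfies
\begin{equation}\label{eq:chrono}
0\ge y-\bar y\ge\sigma(X_i-iB)+\Delta\eta\,H_i-2\eta^+E .
\end{equation}
With $A_i=iB+E-X_i$, it follows that
\begin{equation}\label{eq:A}
A_i\ge0\quad\forall i\le Q,\qquad H\le\sigma A_Q/\Delta\eta .
\end{equation}

Next, let $\xi_1\ge\dots\ge\xi_n$ be the regulation bids on the items in decreasing order, and fix $j\in\{1,\dots,n\}$. Consider the indicator function of the first $i=\gamma-j$ probes and of the $j$ items with the largest bids. It belongs to $\D$. The trips in phases $1,\dots,i$ consume in total
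\[
2\eta^+\rho\,i-Q(Q-1)B/\eta^-+\eta^+\textstyle\sum_{l\le j}\tau_l .
\]
By~\eqref{eq:item} and~\eqref{eq:probe}, the state-of-charge $y$ at the end of phase $i$ thus satisfies
\begin{equation}\label{eq:sorted}
0\ge y-\bar y\ge(X_Q-QB)/\eta^-+\eta^+\textstyle\sum_{l\le j}(\xi_l-\tau_l)-2\eta^+E .
\end{equation}
Since $QB-X_Q\le A_Q$, we obtain $\sum_{l\le j}(\xi_l-\tau_l)\le\varepsilon$ for all $j$, where $\varepsilon=A_Q/(\eta^+\eta^-)+2E\ge0$. Summation by parts with $\xi_{n+1}=0$ gives
\[
\sum_{j=1}^n\xi_j(\xi_j-\tau_j)=\sum_{j=1}^n(\xi_j-\xi_{j+1})\sum_{l\le j}(\xi_l-\tau_l)\le\xi_1\varepsilon\le B\varepsilon ,
\]
which is equivalent to $\|\xi\|_2^2\le\|\tau\|_2^2-\|\xi-\tau\|_2^2+2B\varepsilon$. In addition, $x_k(s_k-x_k)\le B\min\{x_k,s_k-x_k\}$ implies that $\sum_{\text{items}}s_kx_k\le\|\xi\|_2^2+BH$. By the definition of the premiums,
\[
\sum_k\pi_kx_k=\sum_{\text{items }k}s_kx_k+M\sum_{i=1}^Q(iB+E-A_i)+M'\big((\gamma-1)\rho-E\big).
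\]
Combining these relations, and then using~\eqref{eq:A} and the choice of $M$ and $M'$, we find
\begin{align*}
W-\sum_k\pi_kx_k&\ge\|\xi-\tau\|_2^2-2B\varepsilon-BH+M\sum_{i=1}^QA_i+(M'-MQ)E\\
&\ge\|\xi-\tau\|_2^2+\sum_{i=1}^QA_i+E .
\end{align*}

Suppose now that the profit exceeds $\sum_k\bar y^-_k+W-1/(4n)$. By~\eqref{eq:profit}, the last expression is then smaller than $1/(4n)$. Hence $\|\xi-\tau\|_1<1/2$ and $E+\sum_iA_i<1/4$. The bids on the items of phase $i$ sum to $B+A_{i-1}-A_i$, where $A_0=E$, and this is within $1/4$ of $B$. Assign each $\tau_j$ to the phase of the item that carries the bid $\xi_j$. The numbers assigned to any phase sum to an integer within $3/4$ of $B$, and so they sum to $B$. A partition therefore exists.

\emph{Bids from a partition.} Conversely, suppose that a partition is given. In phase $i\le Q$, set $x_k=s_k$ on the items that belong to the $i$-th group and $x_k=0$ on all other items. Set $x_k=\rho$ on all probes, and make the bids tight. Then $E=H=0$, $X_i=iB$ and $\xi=\tau$, and the profit is $\sum_k\bar y^-_k+W$.

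It remains to verify the upper bound on the state-of-charge. In every interval we have $x_k=0$ or $x^b_k\ge0$. Thus $h(x^b_k+ux_k)\le h(x^b_k)+\eta^+x_k|u|$ for all $u\in[-1,1]$, with equality for $u\ge0$. The state-of-charge at the end of a phase is therefore maximized by spending the budget on the intervals with the largest regulation bids so far. As $\rho\ge B$, the signals used for~\eqref{eq:chrono} and~\eqref{eq:sorted} do exactly this. For the present bids, the second inequalities in~\eqref{eq:chrono} and~\eqref{eq:sorted} are equalities with right hand side zero. Hence the state-of-charge is at most $\bar y$ at the end of every phase, for every $\delta\in\D$. Within a phase, it falls by at least $\eta^+B$ during the trip if items follow, and it rises by at most $\eta^+B$ during these items. It never rises during a trip and never falls during a probe. It thus stays below $\bar y$ at all times, and the bids are feasible.

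This proves strong NP-hardness. Every constructed instance is feasible because the tight bids with $x^r=0$ never charge the battery. Its optimal profit is positive and polynomially bounded, and the two cases are separated by $1/(4n)$. A fully polynomial approximation scheme would therefore decide \textsc{3-Partition} in polynomial time. Assertion~(i) follows.

\emph{Proof of (ii).} \textsc{Subset Sum} asks whether some of the positive integers $s_1,\dots,s_n$ sum to a positive integer $B$. Let $S=\sum_ls_l$ and $\rho=S/(2\eta^+\eta^-)$. Use $n$ items of these sizes with premium $1$, followed by one probe with premium $2$. Separate consecutive ones by $\lceil\Gamma\rceil$ trips with zero consumption. Set $\ub y=0$, $y_0=S/\eta^-$ and $\bar y=y_0+\sigma B$. The lower bound on the state-of-charge is again implied by the charger constraints.

As $\gamma\ge1$, the indicator function of all items and the probe belongs to $\D$. Let $X$ be the sum of the regulation bids on the items. By~\eqref{eq:item} and~\eqref{eq:probe}, feasible bids satisfy $\sigma X+\Delta\eta H-2\eta^+E\le\sigma B$, and so
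\[
\sum_k\pi_kx_k=X+2\rho-2E\le B+2\rho-E-\Delta\eta\,H/\sigma .
\]
By~\eqref{eq:profit}, a profit of at least $S+B+2\rho$ forces $E=H=0$ and $X=B$. The items with $x_k=s_k$ then have sizes that sum to $B$.

Conversely, given such a subset, take the tight bids with $x_k=s_k$ on the subset, $x_k=0$ on the other items and $x_k=\rho$ on the probe. They earn the profit $S+B+2\rho$. Before the probe, the state-of-charge is at most $y_0+\eta^+B\le\bar y$. During the probe it is nondecreasing, and at time $T$ it is at most $y_0+\sigma B=\bar y$. The bids are thus feasible, which proves~(ii).
\end{proof}

\end{document}
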